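\documentclass[aps,prd,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{Exact birefringence of a random weave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gambini and Pullin argued that a parity violating weave makes the vacuum
birefringent, with a coefficient $\chi$ obtained by averaging the Maxwell
Hamiltonian. We determine $\chi$ without this approximation, for static
three-dimensional random weaves with irregular connectivity and disorder of
any finite strength. We prove that the resulting dispersion relation governs
long waves in almost every weave, for times much longer than the rotation
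period of the polarization. The coefficient contains a term that averaging
misses: the density of linking between certain electric and magnetic flux
loops. For every $m$ we construct a birefringent weave whose correlation
functions of order below $m$ are exactly those of a mirror symmetric one.
Thus no finite order of correlation functions determines whether a weave is
birefringent, and the averaged Hamiltonian can give the wrong sign.
\end{abstract}
\maketitle

Polarized light from distant sources accumulates small differences between
the speeds of its two helicities, and this makes it a probe of physics at
the Planck length $\ell_P$. Following the proposal of \cite{AC} to test
quantum gravity with gamma-ray bursts, Gambini and Pullin \cite{GP} argued
that light on a weave state \cite{ARS} of loop quantum gravity obeys
\begin{equation}\label{disp}
\Omega_\pm(k)=|k|\,(1\mp2\chi\ell_P|k|),
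\end{equation}
with $\chi$ expected to be of order one if the weave violates parity.
Polarimetry has since given $|\chi|\lesssim10^{-9}$ from the Crab nebula
\cite{Crab} and $|\chi|\lesssim10^{-16}$ from bursts \cite{GRB}. To turn
these numbers into conditions on semi-classical states, as \cite{GP}
proposed, one has to know which property of a state $\chi$ measures.

The existing derivations first average the Hamiltonian over the small scale
structure and then solve the averaged equations. This is so in \cite{GP}, in
the expansion of Alfaro, Morales-T\'ecotl and Urrutia \cite{AMU}, and in the
coherent state calculation of Sahlmann and Thiemann \cite{ST}, who left the
validity of the procedure open. Sahlmann \cite{S} went beyond it for a scalar
field in one space dimension. He listed vector fields, three dimensions and
the shape of the true modes as remaining problems.

In this note we solve the problem for the Maxwell field in three dimensions,
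to the order of (\ref{disp}). We obtain an exact expression for $\chi$,
equation (\ref{chi}), and prove that it describes the solutions of the
unaveraged equations, equation (\ref{main}). We then show, in equation
(\ref{hidden}), that birefringence can be invisible in all correlation
functions of the geometry up to any prescribed order.

As in \cite{GP,ST}, the geometry is held fixed and the Maxwell field obeys
classical equations. In the loop representation the two live on the same
graph, and the gravitational operators in the Hamiltonian \cite{Th} supply the
coefficients of a quadratic form in the fluxes. Let the graph consist of the
edges of a face-to-face decomposition $\cC$ of space into convex polyhedra.
Each oriented edge carries an electric flux $D_e$ and each oriented face a
magnetic flux $B_f$. The field is \emph{source free} if no net $D$ leaves a
vertex and no net $B$ leaves a polyhedron. Write $d_0$ for the difference
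along edges, $d$ for the circulation around faces, and $\tilde d=d^T$. With
$F=(D,B)$ and $Q=Q_E\oplus Q_B$, the Hamiltonian and the equations of motion
are
\begin{equation}\label{eom}
\mathcal H=\tfrac12\,(D\cdot Q_ED+B\cdot Q_BB),\qquad
i\partial_tF=MQF,\qquad
M=\begin{pmatrix}0&i\tilde d\\-id&0\end{pmatrix}.
\end{equation}

We measure lengths in units of the scale $\Delta$ of the weave and make four
assumptions.
\begin{enumerate}
\item[(a)] The cells (vertices, edges, faces and polyhedra) have bounded
diameter, and a bounded number of them meet each unit cube.
\item[(b)] $Q$ is real and symmetric, has bounded range, and has its spectrum
in a fixed compact subset of $(0,\infty)$.
\item[(c)] There are independent, identically distributed variables $\xi_y$,
$y\in\Z^3$. The cells and the entries of $Q$ near any point are determined by
the $\xi_y$ within a bounded distance, through a rule that commutes with
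lattice translations.
\item[(d)] The distribution of $(\cC,Q)$ is invariant under the $24$ proper
rotations of the cube.
\end{enumerate}
One example of $\cC$ is the Voronoi decomposition of one uniformly distributed
point per unit cube. Periodic weaves are included. We do not assume mirror
symmetry or small fluctuations. Constants $C$ and symbols $O(\cdot)$ may
depend on the ensemble, but not on $k$ or $t$.

Let $x_\sigma$ be the centroid of the cell $\sigma$. A random field is
\emph{stationary} if it depends on the $\xi_y$ in a translation covariant way
and has finite norm for the product
\begin{equation}
\ip XY=\Ex\sum_{x_\sigma\in[0,1)^3}X_\sigma^*Y_\sigma .
\end{equation}
By the ergodic theorem this is also the average per unit volume in almost
every single weave. A \emph{Bloch field} is $e^{ik\cdot x}$ times a
stationary field, and has the same norm. An operator $O$ is \emph{local} if
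it has bounded entries and bounded range, and is determined as in (c). Its
bounds on $\ell^2$ carry over to Bloch fields, as one sees by restricting to
large boxes. On the stationary part of a Bloch field it acts as
\begin{equation}\label{moments}
O_k=e^{-ik\cdot x}Oe^{ik\cdot x}=O+ik_aO^a-\tfrac12k_ak_bO^{ab}+\cdots,
\qquad (O^a)_{\sigma\tau}=O_{\sigma\tau}\,(x_\tau-x_\sigma)^a,
\end{equation}
where $O^{ab}=(O^a)^b$ and repeated Cartesian indices are summed. Note that
$\tilde d^a=-(d^a)^T$. Finally, let $\ell_e$ be the vector along the edge $e$,
and $\ell_{*f}$ the vector joining the centroids of the two polyhedra that
share $f$, crossing $f$ positively. The \emph{mean flux} of a stationary
source free field is $(\ip{\ell^i}D,\ip{\ell_*^i}B)\in\mathbb C^6$. It
vanishes for fields $MU$ with $U$ stationary, since
$d\ell^i=\tilde d\ell_*^i=0$.

The first difficulty is the random connectivity. It can be removed exactly:
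\emph{after adding decoupled oscillators, Maxwell theory on $\cC$ is locally
equivalent to Maxwell theory on the cubic lattice coupled to a fixed number of
oscillators per site.}

To see this, intersect the cells of $\cC$ with those of the unit cubic
lattice. The result $\cC'$ subdivides both and still obeys (a). For a cell
$\sigma$ of either coarse decomposition, let $s\sigma$ be the sum of its
oriented pieces of full dimension. The cells of $\cC'$ interior to $\sigma$
span the chain complex of a ball relative to its boundary, whose homology is
generated by $s\sigma$. This complex therefore has a basis made of $s\sigma$
and of pairs consisting of a chain $a$ and its relative boundary. Replace each
relative boundary by the full boundary $\partial a$. This only adds chains
lying in coarse cells of lower dimension, so the change is triangular. We
obtain a basis $\{s\sigma\}\cup\{a,\partial a\}$ of all chains of $\cC'$.
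Only finitely many combinatorial types occur, so the change of basis and its
inverse can be chosen local. Doing this for both coarse decompositions gives a
local isomorphism of chain complexes,
\begin{equation}
(\text{cubic lattice})\oplus(\text{pairs})\;\simeq\;\cC\oplus(\text{pairs}).
\end{equation}
We add further pairs to both sides until every site on the left has the same
number in each dimension, and we extend $Q$ by the identity on the pairs on
the right.

Transform $D$ as a one-chain and $B$ as a two-cochain, and call the resulting
map $T$. Then $M=TM'T^T$, and (\ref{eom}) becomes $i\partial_tF=M'Q'F$. Here
$Q'=T^TQT$ again obeys (b) and (c), while $M'$ is not random. It has three
blocks. The first is the Maxwell operator $\mathcal M(p)$ of the cubic
lattice. Its eigenvalues are $0$ and $\pm|\hat p|$, each double, with
$\hat p_a=2\sin(p_a/2)$. The second comes from pairs with $a$ a two-chain. Each
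of these is an oscillator, with eigenvalues $\pm1$. On the remaining
components $M'=0$, and source free fields vanish there.

The map $T$ preserves mean fluxes. Indeed, the two coarse electric fluxes
differ on $\cC'$ by a stationary boundary, which $\ell^i$ annihilates. Also
$\ell_*^i=-\partial\sum_cx_c^i\,c$, with the sum over polyhedra. The two
versions of this sum differ on $\cC'$ by a stationary three-chain, on whose
boundary a source free $B$ vanishes.

In the cubic model we write $Q'=\kappa(1-V)$, with $\kappa>0$ and $\|V\|<1$.
Let $P(p)$ project on the range of $M'(p)$, and let $M'^{-1}$ be the inverse
on that range. Let $\Pi$ take the expectation of the six Maxwell components
and set the others to zero. The source free stationary fields of mean flux
$f$ are then $f$ plus the range of $P(1-\Pi)$.

The second difficulty is that the fields respond to the disorder at all
distances, so their long wavelength fluctuations have to be controlled. Let
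$V$ and $W$ be local operators in the cubic model, possibly complex. Let $K$
be a Fourier multiplier that is the direct sum of a Maxwell block and a
constant block. Suppose that
$|\partial^\alpha K(p)|\le C_\alpha|p|^{-|\alpha|}$ for all $\alpha$, and that
$\|K\|\,\|V\|\le\rho<1$. By contraction, for $f\in\mathbb C^6$ there is a
unique Bloch field with
\begin{equation}\label{fix}
F=fe^{ik\cdot x}+K(1-\Pi)VF,
\end{equation}
and $\|F\|\le C|f|$. We claim that for every deterministic $g$ of finite
support,
\begin{equation}\label{var}
\mathrm{Var}\,Z\le C|f|^2\|g\|_{\ell^2}^2,\qquad Z=\sum_xg(x)\cdot(WF)(x).
\end{equation}
In other words, \emph{the fluctuation of $WF$ has a bounded power spectrum.}
The constant depends on $K$ only through $\rho$ and the $C_\alpha$. The proof
adapts the sensitivity and absorption arguments of stochastic homogenization
\cite{GO,DO,FN}.

We use two standard results, writing $\|\cdot\|_q$ for the $L^q$ norm over the
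ensemble. First, a multiplier of this kind has a kernel with
$|K(x)|\le C(1+|x|)^{-3}$, and is bounded on $\ell^r$ and on $\ell^2(L^r)$ for
$1<r<\infty$ \cite{CZ}. Second, if a superscript $y$ means that $\xi_y$ has
been replaced by an independent copy, then for $q\ge2$ \cite{BBLM}
\begin{equation}\label{ES}
\|Z-\Ex Z\|_q\le C_q\Big\|\Big(\sum_y|Z-Z^y|^2\Big)^{1/2}\Big\|_q .
\end{equation}

Take $|f|=1$. By interpolation there is an $r\in(2,4)$ for which the product
of the norms of $K$ and $V$ is at most some $\rho'<1$, both on $\ell^r$ and on
$\ell^2(L^r)$, and likewise for their transposes. Define $q>r$ by
$1/q+1/r=1/2$. Let $K_N(x)=\varphi(x/N)K(x)$, where $\varphi$ is even, smooth
and compactly supported, with $\varphi(0)=1$ and nonnegative Fourier
transform. Then $K_N$ is an average of the operators
$e^{ip\cdot x}Ke^{-ip\cdot x}$, so it obeys the same norm bounds as $K$. Since
$(K_NV)^j$ has range at most $CjN$, every Bloch field $X$ satisfies
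\begin{equation}\label{res}
\|((1-K_NV)^{-1}X)(0)\|_q\le\sum_{j\ge0}\rho'^{\,j}\,(C(j+1)N)^{3/r}\|X(0)\|_q
\le CN^{3/r}\|X(0)\|_q .
\end{equation}
The same bound holds in the supremum norm.

Now solve (\ref{fix}) with $K_L$ in place of $K$. The equation reads
$F=f'e^{ik\cdot x}+K_LVF$ with a deterministic $f'$, $|f'|\le C$. Hence $F$ is
bounded and $\nu=\|F(0)\|_q$ is finite. Let $|F|_y$ be the $\ell^2$ norm of
$F$ in a sufficiently large fixed ball around $y$. We have
\begin{equation}
F-F^y=(1-K_LV)^{-1}K_L(V-V^y)F^y=(1-K_LV^y)^{-1}K_L(V-V^y)F .
\end{equation}
The second form gives $|F^y|_y\le C|F|_y$. The first then gives
\begin{equation}
|Z-Z^y|\le C(|g|_y+|\gamma|_y)\,|F|_y,\qquad
\gamma=K_L^T(1-V^TK_L^T)^{-1}W^Tg .
\end{equation}
If $\zeta$ is a random number with $\|\zeta\|_r=1$, then $\zeta\gamma$ is the
image of $\zeta g$ under an operator bounded on $\ell^2(L^r)$. H\"older's
inequality therefore yields
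$\Ex\sum_y|\zeta|^2|Z-Z^y|^2\le C\nu^2\|g\|^2_{\ell^2}$. Taking the supremum
over $\zeta$ and using (\ref{ES}),
\begin{equation}\label{pre}
\|Z-\Ex Z\|_q\le C\nu\|g\|_{\ell^2}.
\end{equation}
To bound $\nu$, take $N\le L$ and write
$(1-K_NV)F=f'e^{ik\cdot x}+(K_L-K_N)VF$. The right side has bounded mean. The
kernel of $K_L-K_N$ is at most $C(1+|x|)^{-3}\min(1,|x|^2/N^2)$, so its
$\ell^2$ norm is at most $CN^{-3/2}$. Equations (\ref{res}) and (\ref{pre})
give
\begin{equation}
\nu\le CN^{3/r}\,(1+N^{-3/2}\nu).
\end{equation}
Since $r>2$, a large fixed $N$ yields $\nu\le C$ uniformly in $L$. As
$L\to\infty$, $K_L(p)\to K(p)$ boundedly for $p\ne0$. Fluctuations of
stationary functions of independent variables have no spectral atoms, so
$K_L(1-\Pi)$ converges strongly and $F$ converges in mean square. This proves
(\ref{var}).

Let us return to the weave and introduce its static fields. Let $D^i$ and
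$B^i$ minimize the energy density among stationary source free fields whose
mean flux is the unit vector $\hat e_i$. They exist and are unique, and they
are real. In the cubic model the minimum condition is $P(1-\Pi)Q'F=0$, which
is (\ref{fix}) with $k=0$ and $K=P$. By (d),
$\ip{D^i}{Q_ED^j}=a_E\delta_{ij}$ and $\ip{B^i}{Q_BB^j}=a_B\delta_{ij}$.
Multiplying $D$, $B$ and $t$ by $\sqrt{a_E}$, $\sqrt{a_B}$ and
$\sqrt{a_Ea_B}$ replaces $Q_E$ by $Q_E/a_E$ and $Q_B$ by $Q_B/a_B$. We adopt
this normalization, which will make the speed of long waves equal to one.
Setting $E^j=Q_ED^j$ and $H^j=Q_BB^j$, the minimum condition says that
\begin{equation}\label{EL}
\ip{E^j}D=\ip{\ell^j}D,\qquad \ip{H^j}B=\ip{\ell_*^j}B
\end{equation}
for all stationary source free $D$ and $B$. In particular
$dE^j=\tilde dH^j=0$. Moreover $E^j-\ell^j$ is orthogonal to the kernel of
$d_0^T$, so $E^j$ is a limit of fields $\ell^j+d_0\phi$ with $\phi$
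stationary.

From the static fields we build the fluxes
\begin{equation}\label{loops}
\cD^{aj}=\epsilon_{aji}D^i-\tilde d^aH^j,\qquad
\cB^{aj}=\epsilon_{aji}B^i-d^aE^j .
\end{equation}
In the continuum $d^a$ and $\tilde d^a$ are the cross product with
$\hat e_a$, so both fluxes vanish in a uniform vacuum. They are source free,
because $d^aE^j=d(x^aE^j)$ and $\tilde d^aH^j=\tilde d(x^aH^j)$.

They also have zero mean flux. Let $S_f$ be the vector area of $f$. The field
$S^m$ is source free, and the divergence theorem in each polyhedron gives
$\ip{\ell_*^i}{S^m}=\delta_{im}$. Stokes' theorem gives
$d^a\ell^j=\oint x^adx^j=\epsilon_{ajm}S^m$. The first order of
$d_kd_{0,k}=0$ gives $d^ad_0\phi=-d\,d_0^a\phi$, which has no mean flux.
Hence $\ip{\ell_*^i}{d^aE^j}=\epsilon_{aji}$. Similarly, by (\ref{EL}),
$\ip{\ell^i}{\tilde d^aH^j}=-\ip{d^a\ell^i}{H^j}=\epsilon_{aji}$.

It follows that there are stationary potentials,
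$\cB^{aj}=dA^{aj}$ and $\cD^{aj}=\tilde d\tilde A^{aj}$. Indeed, in the cubic
model these fluxes are local operators applied to static fields. Their Maxwell
components have zero expectation and, by (\ref{var}), bounded power spectrum.
We can apply $M'^{-1}$ to them, since $|M'^{-1}(p)|\le C/|p|$ and
$\int d^3p/p^2$ converges. We may therefore define
\begin{equation}
\Lk(\cD^{aj},\cB^{bl})=\ip{\cD^{aj}}{A^{bl}}=\ip{\tilde A^{aj}}{\cB^{bl}},
\end{equation}
independently of the choice of potentials. Electric flux runs along the graph
and magnetic flux along the dual graph. The last expression is the magnetic
flux through surfaces spanning the electric loops, that is, their Gauss
linking number per unit volume.

We now consider a long wave, with $k=|k|n$. For a complex vector $u\perp n$
put
\begin{equation}\label{F0}
v=n\times u,\qquad F_0=(u_iD^i,v_iB^i),\qquad U_0=QF_0=(u_iE^i,v_iH^i).
\end{equation}
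Write the expansions (\ref{moments}) as $M_k=M+M_1+M_2+\cdots$ and
$Q_k=Q+Q_1+\cdots$. The $M_j$ are Hermitian and off-diagonal, with lower left
blocks $k_ad^a$ for $M_1$ and $\frac i2k_ak_bd^{ab}$ for $M_2$. A mode of
frequency $\omega$ would satisfy $M_kU=\omega Q_k^{-1}U$. At order zero we
have $MU_0=0$. At first order, with $\omega=|k|$, we need $MU_1=\beta$, where
\begin{equation}\label{beta}
\beta=|k|F_0-M_1U_0=(-k_av_j\cD^{aj},\,k_bu_l\cB^{bl}).
\end{equation}
This is solved by $U_1=(ik_bu_lA^{bl},\,ik_av_j\tilde A^{aj})$. Let primes on
$v$, $F_0$, $U_0$, $U_1$ and $\beta$ refer to a second polarization
$u'\perp n$. The second order will be governed by
\begin{equation}\label{Sigma}
\Sigma=|k|\ip{F_0'}{Q_1F_0}+\ip{U_0'}{M_2U_0}-\ip{\beta'}{U_1}.
\end{equation}

To evaluate $\Sigma$, let $w=n\cdot(u'^*\times u)=n\cdot(v'^*\times v)$. By
(d), $\ip{D^i}{Q_E^cD^j}+\ip{B^i}{Q_B^cB^j}=G\epsilon_{ijc}$ for a number $G$,
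so the first term is $ik^2wG$. The other two add up to
\begin{equation}
ik_ak_b\,(v_j'^*u_l-v_ju_l'^*)\,\Gamma^{aj,bl}
=ik^2w\,n_an_b(\delta_{jl}-n_jn_l)\,\Gamma^{aj,bl},\qquad
\Gamma^{aj,bl}=\Lk(\cD^{aj},\cB^{bl})+\tfrac12\ip{H^j}{d^{ab}E^l}.
\end{equation}
The part quartic in $n$ vanishes by gauge invariance. Let an index $n$ denote
contraction with $n$. For stationary $\phi$, expand
$d_{0,k}(1+i|k|\phi)=i|k|E_1+(i|k|)^2E_2+(i|k|)^3E_3+\cdots$, where
$E_1=\ell^n+d_0\phi$. The identity $d_kd_{0,k}=0$ gives
\begin{equation}
dE_2=-d^nE_1,\qquad dE_3+d^nE_2+\tfrac12d^{nn}E_1=0 .
\end{equation}
Pair the second equation with $H^n$ and use $\cD^{nn}=(d^n)^TH^n$. The result
is $\ip{\tilde A^{nn}}{-d^nE_1}+\frac12\ip{H^n}{d^{nn}E_1}=0$. Letting
$E_1\to E^n$ gives $\Gamma^{nn,nn}=0$. The remaining tensor $\Gamma^{aj,bj}$
is a multiple of $\delta_{ab}$ by (d). Thus
$\Sigma=ik^2w(G+\frac13\Gamma^{aj,aj})=4i\chi\ell_Pk^2w$, where we have
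defined
\begin{equation}\label{chi}
\boxed{\;\chi\ell_P=
\frac1{24}\epsilon_{ijc}\Big(\ip{D^i}{Q_E^cD^j}+\ip{B^i}{Q_B^cB^j}\Big)
+\frac1{24}\ip{H^j}{d^{aa}E^j}
+\frac1{12}\Lk(\cD^{aj},\cB^{aj}).\;}
\end{equation}
For a circular polarization, $in\times u=\pm u$, we have
$w=\pm i\,u'^*\cdot u$. With this value of $\chi$ in (\ref{disp}),
\begin{equation}\label{Sig2}
\Sigma=2(\Omega_\pm-|k|)\,u'^*\cdot u .
\end{equation}

So far the expansion is formal. A random weave has no spectral gap around the
long waves, so ordinary perturbation theory does not justify it. We will
instead construct an approximate mode and bound its defect, a strategy used
for second order wave equations in \cite{BG}.

Fix a circular unit polarization $u$, take $|k|$ small, and set
$\omega=\Omega_\pm(k)$. We work first in the cubic model. On the Maxwell block
let $\theta(p)$ be a smooth cutoff, equal to $0$ for $|p|\le\Lambda|k|$ and to
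$1$ for $|p|\ge2\Lambda|k|$. On the other components let $\theta=1$. Put
\begin{equation}
K=\Big(1-\frac\omega\kappa\,\theta M'^{-1}\Big)^{-1}P .
\end{equation}
For a large fixed $\Lambda$ the norm of $K$ is as close to one as we wish, so
(\ref{var}) holds uniformly in $k$. Solve (\ref{fix}) with $f$ in the range of
$\mathcal M(k)$ and $|f|\le C$. The solution is source free and obeys
$(1-\Pi)M'Q'F=\omega\theta(1-\Pi)F$. Therefore
\begin{equation}\label{defect}
(M'Q'-\omega)F=z(f)\,e^{ik\cdot x}-\omega(1-\theta)(1-\Pi)F,\qquad
z(f)=\mathcal M(k)\,\Pi Q'_k\hat F-\omega f,
\end{equation}
where $\hat F=e^{-ik\cdot x}F$. The last term of the first equation is
$\omega$ times a fluctuation of bounded power spectrum, confined to a ball of
volume $O(|k|^3)$. Its norm is $O(|k|^{5/2})$.

Let $F_f$ be the static field of mean flux $f$. Subtracting its equation from
that of $\hat F$ and using the contraction property,
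\begin{equation}
\|\hat F-F_f\|\le C\|V_k-V\|
+C\big\|\big(K(k+p)-P(p)\big)(1-\Pi)VF_f\big\|\le C|k| .
\end{equation}
The last step uses $|K(k+p)-P(p)|\le C|k|/|p|$, the bound (\ref{var}), and
again the convergence of $\int d^3p/p^2$. By (\ref{EL}), $\Pi Q'F_f=f$. Hence
$z(f)=(\mathcal M(k)-\omega+O(k^2))f$, as a linear map of the range of
$\mathcal M(k)$ into itself.

Let $P_\pm$ project on the positive and negative eigenspaces of
$\mathcal M(k)$. Up to $O(|k|)$, the positive one consists of the vectors
$(u',n\times u')$. On the negative one, $P_-z=-2|k|+O(k^2)$. We can therefore
add to $P_+(u,v)$ a vector of size $O(|k|)$ in the negative eigenspace so that
$P_-z(f)=0$. With this choice,
\begin{equation}
f=(u,v)+O(|k|),\qquad z=P_+z=O(k^2).
\end{equation}

Carry this field to the weave with $T$ and discard the decoupled oscillators.
Its stationary part, still called $\hat F$, is $F_0+O(|k|)$. Put
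$U=Q_k\hat F=U_0+O(|k|)$ and $\cL=M_k-\omega Q_k^{-1}$. Since
$T_k=T+O(|k|)$, equation (\ref{defect}) becomes $\cL U=Tz+O(|k|^{5/2})$, where
$Tz$ is stationary and source free with mean flux $z$. By (\ref{EL}),
\begin{equation}\label{test}
\ip{U_0'+U_1'}{\cL U}=(u',v')^*\cdot z+O(|k|^{5/2}).
\end{equation}
On the other hand $\cL$ is Hermitian, and $\cL(U_0'+U_1')=O(k^2)$ by
(\ref{beta}). So on the left we may replace $U$ by $U_0$, at a cost
$O(|k|^3)$. Now
\begin{equation}
\cL U_0=-\beta+M_2U_0+|k|Q^{-1}Q_1F_0-(\omega-|k|)F_0+O(|k|^3),
\end{equation}
while $\ip{U_0'}\beta=0$, $\ip{U_1'}\beta=\ip{\beta'}{U_1}$ and
$\ip{U_0'}{F_0}=2u'^*\cdot u$. The left side of (\ref{test}) is thus
$\Sigma-2(\omega-|k|)u'^*\cdot u+O(|k|^3)$, which is $O(|k|^3)$ by
(\ref{Sig2}). This holds for every unit $u'\perp n$, and $z=P_+z$. Hence
$z=O(|k|^{5/2})$, and so $\|(M_kQ_k-\Omega_\pm)\hat F\|\le C|k|^{5/2}$.

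The evolution conserves the energy density, which by (b) is equivalent to the
squared norm. Integrating the defect in time, we arrive at our first result.
\emph{For any weave obeying} (a)--(d), \emph{for small $|k|$ and a unit vector
$u$ with $in\times u=\pm u$, every Bloch solution of} (\ref{eom}) \emph{with
wave vector $k$ satisfies}
\begin{equation}\label{main}
\big\|F(t)-e^{i(k\cdot x-\Omega_\pm t)}F_0\big\|
\le C\Big(\big\|F(0)-e^{ik\cdot x}F_0\big\|+|k|+|k|^{5/2}|t|\Big),
\end{equation}
\emph{with $F_0$, $\Omega_\pm$ and $\chi$ given by} (\ref{F0}), (\ref{disp})
\emph{and} (\ref{chi}). For a periodic weave the fluctuating term in
(\ref{defect}) is absent, and $|k|^{5/2}$ improves to $|k|^3$.

A long wave is therefore a modulation of the static fields, and a linear
polarization turns through the angle $2\chi\ell_Pk^2t$. If $\chi\neq0$, the
accumulated error is only $O(|k|^{1/2})$ after a full turn.

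Taking $t\sim k^{-2}$ and $k\to0$ shows that (\ref{main}) fixes $\chi$
uniquely. This has two consequences. First, $\chi$ does not depend on how the
graph is drawn. A bounded stationary displacement of the cells that preserves
(a)--(d) leaves the static fields unchanged, and multiplies $e^{ik\cdot x}$ by
$1+O(|k|)$. Second, a reflection exchanges the helicities, so $\chi=0$ for a
mirror symmetric ensemble. It was observed in \cite{GP} that domains of random
handedness cancel on average. Equation (\ref{main}) shows that they cancel, to
this accuracy, in almost every individual weave.

The first term in (\ref{chi}) is a first moment of the Hamiltonian. With
uniform fields in place of the static ones, it is the analogue on the graph of
the quantity identified in \cite{GP}. The second term arises when the edges of
a face lie at unequal distances from its centroid. The third is nonlocal. To
isolate it, take the cubic graph with
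\begin{equation}\label{conf}
\mathcal H=\frac12\sum_{y\in\Z^3}(1-hs_y)
\Big(\frac12\sum_{e\ni y}D_e^2+\frac14\sum_{f\ni y}B_f^2\Big),
\qquad s_y=\pm1,\quad |h|<1 .
\end{equation}
This is the lattice form of the coupling to a conformally flat spatial metric.
Since $Q$ is diagonal, the first term of (\ref{chi}) is zero. Since
$d^{aa}=d/4$, so is the second.

We will show that \emph{for every $m\ge4$ there is a distribution of the
signs, obeying} (c) \emph{and} (d), \emph{in which any $m-1$ signs are
independent and unbiased, and for which $\chi$ is real analytic on $-1<h<1$
with}
\begin{equation}\label{hidden}
\chi\ell_P=b\,h^m+O(h^{m+1}),\qquad b\ne0 .
\end{equation}
Such a weave is birefringent for all but isolated values of $h$. Yet its
averaged Hamiltonian is exactly the flat one, and its correlation functions of
order below $m$ are those of fully independent signs, for which $\chi=0$ by
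mirror symmetry.

Choose a pattern $X=\{x_1,\dots,x_m\}\subset\Z^3$. Let each site, with
probability $1/2$, propose a copy of $X$, turned by a uniformly chosen proper
rotation of the cube and translated to that site. Accept the proposal if no
other site within distance $2\max_i|x_i|$ makes one. The accepted copies are
disjoint and have a density $\varrho>0$. Now draw independent signs, and reset
the last sign of each accepted copy so that the product over the copy is $+1$.
Conditions (c) and (d) hold, and any $m-1$ signs are independent and unbiased.
The expectation of $s_{y_1}\cdots s_{y_m}$ exceeds its value for independent
signs by the probability that $\{y_1,\dots,y_m\}$ is an accepted copy.

Write the matrix in (\ref{conf}) as $1-V$. Let $\pi_E^j$ and $\pi_B^j$ be the
fluctuations of the polarizations $VD^j$ and $VB^j$. By (\ref{fix}), each has
the expansion $\sum_{l\ge0}((1-\Pi)VP)^l(1-\Pi)V\hat e_j$, and (\ref{loops})
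becomes
\begin{equation}\label{pol}
\cD^{aj}=\epsilon_{aji}P\pi_E^i+a_B^{-1}\tilde d^a(1-P)\pi_B^j,\qquad
\cB^{aj}=\epsilon_{aji}P\pi_B^i+a_E^{-1}d^a(1-P)\pi_E^j .
\end{equation}
Apart from the factors $a_E^{-1}$ and $a_B^{-1}$, the linking density is a sum
of bilinear forms in the $\pi$'s, with symbols bounded by $C/|p|$. The $\pi$'s
are analytic for complex $|h|<1$. By (\ref{var}) their power spectra are
bounded, locally uniformly in $h$. If we approximate the symbols in $L^1$ by
those of finite range kernels, the forms therefore converge locally uniformly,
together with their Taylor coefficients. The numbers $a_E$ and $a_B$ are
analytic too, and positive for real $h$. This proves that $\chi$ is real
analytic.

We may likewise approximate $P$ by the finite range kernels $P_N$. Each Taylor
coefficient is then a finite combination of correlation functions of at most
the same order, so we can compare it with the case of independent signs and
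pass to the limit. The coefficients below order $m$ agree, and hence vanish.
At order $m$ only the accepted copies contribute to the difference. The change
in $a_E$ and $a_B$ does not matter, since it is $O(h^m)$ and the bilinear
forms are $O(h^2)$. We obtain $b=\varrho\,\Psi_{\rm lat}(X)/12$. Here
$\Psi_{\rm lat}(X)$ is the coefficient of $h^ms_{x_1}\cdots s_{x_m}$ in the
total linking number of the fields (\ref{pol}), with $a_E=a_B=1$. It is a
finite sum. One orders the points of $X$, cuts the sequence in two, and builds
one factor $\pi$ from each part, starting at its outer end.

It remains to find a pattern with $\Psi_{\rm lat}\ne0$. We take widely
separated points. The lattice symbols are smooth away from $p=0$, and near
$p=0$ they differ from the homogeneous continuum symbols by terms of higher
degree. Their kernels are thus the continuum ones, up to terms that decay
faster by a power of the distance. The kernel of $P$ becomes
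$\tau_r/4\pi|r|^3$, with $\tau_r=3\hat r\hat r^T-1$. The weights in
(\ref{conf}) add up to one in each direction, so $\pi_E$ and $\pi_B$ reduce to
the same set of point dipoles $\pi$. Both fields (\ref{pol}) become
$\epsilon_{aji}P\pi^i-\nabla\times(\phi^j\hat e_a)$, where
$\nabla^2\phi^j=\nabla\cdot\pi^j$. Their linking number is
\begin{equation}
2\int\pi^i\cdot\mathrm{curl}^{-1}P\pi^i-2\epsilon_{aji}\int(P\pi^i)_a\,\phi^j .
\end{equation}
Insert dipoles $\pi^i_l=J_{li}$ at $x$ and $J'_{li}$ at $x-r$, and use the
kernels $-1/4\pi|r|$ of $\nabla^{-2}$ and $-|r|/8\pi$ of $\nabla^{-4}$. Half
the sum of the two cross terms is
\begin{equation}
\frac{r\cdot\big([J^T\tau_rJ']+2[JJ'^T]\big)}{4\pi|r|^3},
\qquad [Y]_c=\epsilon_{ilc}Y_{il}.
\end{equation}
For large integers $\lambda$ it follows that
$\Psi_{\rm lat}(\lambda X)=\lambda^{4-3m}(\Psi(X)+o(1))$, where
\begin{equation}\label{Psi}
\Psi=\sum_{\rm orderings}\frac{\psi}{\prod_j4\pi|r_j|^3},\qquad
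\psi=\sum_{j=1}^{m-1}r_j\cdot\Big([\tau_1\cdots\tau_{m-1}]
+2[\tau_{j-1}\cdots\tau_1\,\tau_{m-1}\cdots\tau_{j+1}]\Big).
\end{equation}
Here $r_j=x_j-x_{j+1}$ in the given ordering, $\tau_j=\tau_{r_j}$, and empty
products are the identity.

The function $\psi$ is not identically zero. At fixed directions it is linear
in the lengths $|r_j|$. With $Y=\tau_2\cdots\tau_{m-1}$, the coefficient of
$|r_1|$ is
\begin{equation}
\hat r_1\cdot\big([\tau_1Y]+2[Y^T]\big)=-3\,\hat r_1\cdot[Y].
\end{equation}
Take $\hat r_3=\dots=\hat r_{m-1}$, and $\hat r_2$ neither parallel nor
orthogonal to them. The matrix $\tau_3^{m-3}$ has eigenvalue $2^{m-3}$ along
$\hat r_3$ and $(-1)^{m-3}$ across it, so for $m\ge4$ it does not commute with
$\tau_2$. Then $Y$ is not symmetric, and the coefficient is nonzero for a
suitable $\hat r_1$.

Nor can different orderings cancel. An ordering and its reverse define the
same path through $X$ and contribute equally. The contribution of each path is
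a nonzero rational function of the coordinates, times the product of the
distances $|x_i-x_j|$ over its links. The polynomials $|x_i-x_j|^2$ are
irreducible and no two are proportional. Products of their square roots over
distinct sets of links are therefore linearly independent over the rational
functions. Thus $\Psi$ is not identically zero. Being continuous and
homogeneous, it is nonzero on some pattern of distinct integer points, and a
large multiple of that pattern has $\Psi_{\rm lat}\ne0$. This proves
(\ref{hidden}).

Averaging can also predict an effect of the wrong sign, or one that is absent.
Add to both $Q_E$ and $Q_B$ in (\ref{conf}) the finite range term with symbol
$i\eta\cos(p_i/2)\cos(p_j/2)\sum_c\epsilon_{ijc}\sin p_c$, with phases
referred to the centroids. This is a lattice version of the term of \cite{GP}.
The averaged Hamiltonian now gives $\chi\ell_P=\eta/2$ for every $h$. The true
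coefficient $\chi(h,\eta)$ agrees with this at $h=0$, and is continuous near
$(0,0)$ by the argument used for analyticity. Fix a small $h$ with
$\chi(h,0)\ne0$. For sufficiently small $\eta$ of the opposite sign, the
averaged and the true coefficients have opposite signs. Moreover, for a fixed
small $\eta_0$ and $h$ small enough, $\chi(h,\eta)$ changes sign between
$-\eta_0$ and $\eta_0$. It therefore vanishes at some $\eta\ne0$.

These results have relatives in ordinary optics. That interacting dipoles
rotate light goes back to Boys and Kirkwood \cite{BK}. The need for at least
four isotropic scatterers, which matches our condition $m\ge4$, is also seen
in random clusters \cite{Pin}. That chirality has no single preferred measure
was stressed in \cite{HKL}. For periodic nonmagnetic media, Ciattoni and Rizza
\cite{CR} obtained the gyration tensor from static fields by a formal
expansion, and the last term of (\ref{chi}) reduces to the isotropic part of
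their formula in that case. Dorodnyi and Suslina \cite{DS} proved error
estimates for periodic media of constant permeability. The long time theory
for random media in \cite{BG} concerns second order wave equations in the
continuum, and in the scalar case the term we have computed vanishes
identically. The linking number of electric and magnetic loops is familiar
from the symplectic structure of Maxwell theory \cite{AshCor}. In quantum
gravity, dispersion has also been derived for dilute defects \cite{BKl} and
from backreaction on a quantum background \cite{PP}, which are different
mechanisms. To our knowledge, the coefficient (\ref{chi}) and the estimate
(\ref{main}) for random graphs are new, and so is (\ref{hidden}).

Restoring units, the error in (\ref{main}) grows like
$(k\Delta)^{5/2}t/\Delta$. For $\Delta=\ell_P$ and photons of $200$ keV, this
number is about $4\times10^{-3}$ at the distance of the Crab nebula. At
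$10^{10}$ light years it is about $6\times10^3$, so using (\ref{disp}) for
bursts at this energy remains an extrapolation beyond the times for which we
have proved it. We have not evaluated the constant $C$. We have also assumed a
static geometry and a uniformly positive Hamiltonian, and we have not derived
these properties from the gravitational constraints.

Within this setting, the condition that polarimetry places on a semi-classical
state is the smallness of (\ref{chi}). Weaves are usually specified through
the mean values and the fluctuations of a few geometric operators. Equation
(\ref{hidden}) shows that such data, even when extended to any finite order,
cannot guarantee $\chi=0$. Mirror symmetry of the whole ensemble does
guarantee it, however chiral its individual members are.

\end{document}
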